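\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ft}{\mathfrak t}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ad}{ad}

\title[Compact homogeneous CR hypersurfaces]{Compact homogeneous CR hypersurfaces and their full groups of automorphisms}
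\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V05; Secondary 32M10, 53C30, 14M27}
\keywords{Homogeneous CR manifolds, holomorphic non-degeneracy, CR automorphisms}

\begin{document}

\begin{abstract}
We classify, up to CR equivalence, the compact homogeneous CR manifolds of codimension one which are holomorphically non-degenerate. They need not be simply connected, and the Levi form may be degenerate. We determine their full groups of automorphisms, which are compact outside four explicit series. The only Levi non-degenerate exceptions are the hyperquadrics; this answers a question of Alekseevsky and Spiro. Up to local equivalence, we classify all compact homogeneous CR manifolds of codimension one, with no further hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{AS1} and \cite{AS2}, Alekseevsky and Spiro classified up to CR equivalence the compact homogeneous CR manifolds $M$ of codimension one which are simply connected and Levi non-degenerate. They also found a maximal connected compact subgroup of the group $\Aut(M)$ of CR automorphisms. They left open for which $M$ the group $\Aut(M)$ is non-compact.

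Here we answer this question and extend the classification. Throughout, a \emph{CR manifold} is connected, of codimension one and of dimension at least three. It is \emph{homogeneous} if a connected Lie group acts transitively on it by CR automorphisms. A homogeneous CR manifold is \emph{holomorphically non-degenerate} if it is not locally of the form $\C\times M'$. This is much weaker than Levi non-degeneracy. It is exactly the condition under which the local infinitesimal automorphisms form a finite dimensional Lie algebra \cite{St}.

Let $G$ be a simply connected compact semisimple Lie group with fundamental weights $\pi_i$. Let $\lambda=\sum p_i\pi_i$ be an integral weight, not necessarily dominant, which is non-zero on every simple factor. Our list consists of two classes:
\begin{itemize}
\item[a)] the \emph{standard} manifolds $M(\g,\lambda,0)$, which are the circle bundles of weight $\lambda$ over the flag manifolds whose black nodes are those with $p_i\ne0$;
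\item[b)] the \emph{non-standard} manifolds $M(\g,\lambda,t)$, $0<t<1$, which are finite coverings of hypersurface orbits in spherical varieties of rank one. They exist when an integer multiple of $\lambda$ is one of the weights $\gamma$ that Table 1 attaches to subdiagrams of the Dynkin diagram.
\end{itemize}

Our first result (Theorem \ref{global}) is that \emph{every compact homogeneous holomorphically non-degenerate CR manifold is one of these. Once three redundant types of simple factors are excluded, the triple $(\g,\pm\lambda,t)$, up to isomorphisms of Dynkin diagrams, is a complete invariant.} In particular, the fundamental group is always finite cyclic. Moreover, \emph{each of these manifolds is Levi non-degenerate or $2$-non-degenerate}. Without compactness higher orders occur \cite{Fe}.

Secondly, we compute the whole group $\Aut(M)$ (Theorem \ref{aut}). \emph{It is non-compact if and only if $M$ is the closed orbit of $SU_{p,q}$ in a projective space, of $SU_{1,n}$ in a Grassmannian, of $SO^*_{2n}$ in a quadric, or of $SO_{2,2n}$ in a spinor variety} (Table 2). Only the first series is Levi non-degenerate. So a compact homogeneous Levi non-degenerate CR manifold with non-compact automorphism group is a hyperquadric, whatever the signature.

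Thirdly, we drop all non-degeneracy assumptions (Theorem \ref{local}). \emph{A compact homogeneous CR manifold is either Levi flat or locally the product of $\C^r$ with a germ of type} a) \emph{or} b), \emph{where the $p_i$ may now be real. Such a product occurs if and only if the $p_i$ span a space of dimension at most $2r+1$ over $\mathbb Q$.} We also determine all local equivalences. We do not classify the holomorphically degenerate manifolds globally; they include the products of the manifolds above with arbitrary compact homogeneous complex manifolds.

The division into two classes by means of a normalizer goes back to the anticanonical fibration of Azad, Huckleberry and Richthofer \cite{AHR}. For Levi non-degenerate $M$, a compact transitive group is provided by \cite{AHR} and \cite{Sp}. Gilligan and Huckleberry \cite{GH} proved that transitive groups are reductive in the case of compact projective orbits; Theorem \ref{dichotomy} rests on a related fixed point argument. For class b) we use the classification of spherical varieties of rank one. The idea of settling equivalences through maximal compact subgroups and Onishchik's theorem is taken from \cite{AS2}.

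The manifolds of Table 2 are not new. They are closed orbits of real forms, whose CR geometry is studied in \cite{AMN} and \cite{MMN}. What we prove is that there are no other exceptions. For strictly pseudoconvex manifolds, Schoen's theorem \cite{Sc} gives the corresponding statement without homogeneity. In mixed signature homogeneity cannot be dropped, by the examples of Case, Curry and Matveev \cite{CCM}.

\section{Preliminaries}

\subsection{CR algebras and non-degeneracy}\label{cralg}

A \emph{CR algebra} \cite{MN} is here a pair $(\fa,\q)$, where $\fa$ is a finite dimensional real Lie algebra and $\q\subset\fa^\C$ is a complex subalgebra such that $\q^0=\q+\bar\q$ has codimension one. We put
$$\fl=\q\cap\fa,\qquad \fd=\q^0\cap\fa=\ker\theta\quad(\theta\in\fa^*),$$
and we write $N(\q)$ for the normalizer of $\q$ in $\fa^\C$.

If $A$ acts transitively on a CR manifold $(M,\mathcal D,J)$, the preimage $\q\subset\fa^\C$ of $\mathcal D^{01}_o$ gives a CR algebra. Conversely, a CR algebra defines a germ of real analytic hypersurface, the local $\fa$-orbit in the local complex homogeneous space of $(\fa^\C,\q)$. The two constructions are mutually inverse on germs \cite[\S4]{Fe}. A subalgebra $\g\subset\fa$ is \emph{transitive} if $\g+\fl=\fa$. In that case $(\g,\q\cap\g^\C)$ defines the same germ.

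For $k\ge0$ let
\begin{equation}\label{qk}
\q^k=\{X\in\fa^\C:\ \theta(\ad U_1\cdots\ad U_j\,X)=0\ \text{ for } 0\le j\le k,\ U_i\in\q\}.
\end{equation}
The germ is $k$-non-degenerate if and only if $k$ is the least integer with $\q^k=\q$; Levi non-degeneracy is the case $k=1$. It is holomorphically non-degenerate if and only if $\q^\infty=\bigcap\q^k$ equals $\q$ \cite[\S5]{Fe}. It is Levi flat if and only if $\q^\infty=\q^0$.

The space $\q^\infty$ is the largest $\q$-submodule of $\q^0$. It is a subalgebra. Indeed, $\q^\infty=\q+(\q^\infty\cap\bar\q)$, so the $\q$-module $[\q^\infty,\q^\infty]$ lies in $\q^0$.

Let $\q\subset\q'\subset\q^0$ be any intermediate subalgebra and $r=\dim\q'/\q$. The germ $\M$ of $(\fa,\q)$ is the preimage of the germ $\M'$ of $(\fa,\q')$ under a holomorphic submersion. Hence
\begin{equation}\label{product}
\M\simeq\C^r\times\M'.
\end{equation}
If $\M'$ is holomorphically non-degenerate, the fibers $\C^r$ are the leaves of Freeman's foliation, which depends only on the CR structure \cite{Fr}. So in this case $r$ and $\M'$ are determined by $\M$.

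For a holomorphically non-degenerate homogeneous germ $\M$, the Lie algebra $\hol(\M)$ of germs of analytic infinitesimal automorphisms is finite dimensional \cite{St}. Smooth CR equivalences between such germs are analytic \cite{BER}. If a CR manifold $M$ has such germs, then $\Aut(M)$ is a Lie group \cite{BRWZ}, and its Lie algebra embeds in $\hol(\M)$.

\subsection{Reduced CR algebras}

\begin{definition}
A CR algebra $(\fa,\q)$ is \emph{reduced} if $\q^\infty=\q\ne\q^0$ and $\fl$ contains no non-zero ideal of $\fa$. It is \emph{cocompact} if the orbit $\Int(\fa)\cdot\q$ in the Grassmannian of $\fa^\C$ is compact.
\end{definition}

Reduced CR algebras correspond to effective transitive actions on holomorphically non-degenerate germs. So the property passes to transitive subalgebras. The CR algebra of a transitive action on a compact manifold is cocompact.

\begin{lemma}\label{red}
Let $(\fa,\q)$ be reduced. Then:
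\begin{enumerate}
\item $\fd$ generates $\fa$ and contains no non-zero ideal of $\fa$;
\item $N(\q)\cap\q^0=\q$;
\item every subalgebra $\f h\supsetneq\q$ satisfies $\f h+\bar{\f h}=\fa^\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\q$-submodule of $\q^0$ lies in $\q$. In particular the hyperplane $\q^0$ is not a subalgebra, so $\fd$ generates $\fa$. The other claims follow by applying the same remark to the complexification of an ideal contained in $\fd$, to $N(\q)\cap\q^0$, and to $\f h$.
\end{proof}

\begin{lemma}\label{parab}
Let $K$ be a compact connected Lie group and $H\subset K^\C$ an algebraic subgroup. The real codimension of the orbit $K\cdot eH$ in $K^\C/H$ equals the complex codimension of $\f h+\bar{\f h}$ in $\f k^\C$. If it is zero, $\f h$ is parabolic.
\end{lemma}

\begin{proof}
The first claim holds because $\f k+\f h=\f k+i\big(\f k\cap(\f h+\bar{\f h})\big)$. If the orbit is open, it is all of $K^\C/H$, which is then a complete variety.
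\end{proof}

\subsection{Flag manifolds}

The letter $G$ denotes a simply connected compact semisimple Lie group, and $\mathcal B$ the Killing form of $\g$. We fix a Cartan subalgebra $\ft\subset\g$, root vectors $E_\alpha$, simple roots $\alpha_i$ and fundamental weights $\pi_i$, numbered as in Bourbaki.

Let $\lambda=\sum p_i\pi_i$ with $p_i\in\R$. We extend $\lambda$ to $\g^\C$ by zero on the root spaces. The node $\alpha_i$ is \emph{black} if $p_i\ne0$ and \emph{white} otherwise. Let $\p_\lambda$ be the standard parabolic subalgebra whose Levi factor has the white nodes as simple roots, and let
$$F_\lambda=G^\C/P_\lambda=G/K_\lambda$$
be the corresponding flag manifold. Then $\lambda$ is a character of $\p_\lambda$, and we put $\q_\lambda=\p_\lambda\cap\ker\lambda$.

If $\lambda\neq 0$ is integral, it defines a character of $K_\lambda$, with kernel $L_\lambda$. The black fundamental weights form a basis of the character group of the connected group $K_\lambda$. Therefore
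\begin{equation}\label{fund}
\text{the fundamental group of $G/L_\lambda$ is cyclic of order $\gcd(p_i)$.}
\end{equation}

\section{CR algebras of compact Lie groups}

\subsection{The standard case}

\begin{lemma}\label{std}
If $\lambda$ is non-zero on every simple ideal of $\g$, then $(\g,\q_\lambda)$ is reduced, $\q_\lambda^2=\q_\lambda$ and $N(\q_\lambda)=\p_\lambda$.
\end{lemma}

\begin{proof}
Write $\q=\q_\lambda$. Then $\q^0=\ker\lambda\ne\q$, and it contains no non-zero ideal. The space $\q^2$ is $K_\lambda$-invariant. If $\q^2\neq\q$, choose a positive root $\alpha$ of least height with $E_{-\alpha}\in\q^2\setminus\q$.

From $\lambda([E_\alpha,E_{-\alpha}])=0$ we get $\alpha\perp\lambda$. Since $E_{-\alpha}\notin\q$, the root $\alpha$ is not simple. Write $\alpha=\alpha'+\beta$, with $\alpha'$ a positive root and $\beta$ simple. From $\lambda([E_{\alpha'},[E_\beta,E_{-\alpha}]])=0$ we get $\alpha'\perp\lambda$. Hence $\beta$ is white, and so $E_{-\alpha'}\in\q^2\setminus\q$. This contradicts the choice of $\alpha$.

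Finally, $N(\q)\supset\p_\lambda$, and equality follows from Lemma \ref{red}(2).
\end{proof}

\begin{lemma}\label{stdconv}
Let $(\fa,\q)$ be reduced, with $\fa$ the Lie algebra of a compact group.
\begin{enumerate}
\item The semisimple part $\fa^{ss}$ is transitive.
\item If $\fa=\g$ is semisimple and $N(\q)\ne\q$, then $\q$ is $G$-conjugate to some $\q_\lambda$, with $\lambda$ non-zero on every simple ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\fa$ has a non-zero center, then $N(\q)\ne\q$. So in both parts we may assume $N(\q)\ne\q$. By Lemmas \ref{red} and \ref{parab}, $\p=N(\q)$ is parabolic and $\q=\p\cap\ker\theta$ is an ideal of codimension one in it. Choose a Cartan subalgebra $\ft\subset\fa\cap\p$ and positive roots which make $\p$ standard. Every root space lies in $\q$ or in $\bar\q$. Hence $\theta$ vanishes on all root spaces.

By Lemma \ref{red}(1), $\fa^{ss}\ne0$ and $\theta$ does not vanish on any simple ideal. So $\theta\neq0$ on $\ft\cap\fa^{ss}$. As $\ft\cap\ker\theta\subset\fl$, we get $\ft\subset\fa^{ss}+\fl$, which proves (1).

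In case (2) we have $\theta=i\lambda$ for a real weight $\lambda$. It is a character of $\p$, so $\p\subset\p_\lambda$. Thus $\q\subset\q_\lambda\subset\q^0$, and $\q=\q_\lambda$ by Lemma \ref{red}(3).
\end{proof}

\subsection{The non-standard case}

Let $\Sigma$ be a set of simple roots of $\g$ whose diagram appears in Table 1, and let $\gamma$ be the weight in the same row. For $D_3=A_3$ the node $\alpha_1$ is the middle one, and for $D_4$ it may be any of the three ends. Let $\f s\subset\g^\C$ be the semisimple subalgebra with simple roots $\Sigma$. The table specifies a subalgebra $\f h\subset\f s$. In the last row, $\f{gl}_2+\f u$ is the Levi decomposition of the parabolic subalgebra $\p_{\pi_1}$ of $G_2$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$\Sigma$ & $\gamma$ & $\f h$ & $\gamma$ if $\f s=\g^\C$\\ \hline
$A_1$ & $2\alpha_1$ & $\f{so}_2$ & $4\pi_1$\\
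$A_1+A_1$ & $\alpha_1+\alpha_1'$ & diagonal $\f{sl}_2$ & $2\pi_1+2\pi_1'$\\
$A_n$, $n\ge2$ & $\alpha_1+\dots+\alpha_n$ & $\f{gl}_n$ & $\pi_1+\pi_n$\\
$B_n$, $n\ge2$ & $2(\alpha_1+\dots+\alpha_n)$ & $\f{so}_{2n}$ & $2\pi_1$\\
$B_3$ & $\alpha_1+2\alpha_2+3\alpha_3$ & $\g_2$ & $2\pi_3$\\
$C_n$, $n\ge3$ & $\alpha_1+2(\alpha_2+\dots+\alpha_{n-1})+\alpha_n$ & $\f{sp}_1+\f{sp}_{n-1}$ & $\pi_2$\\
$D_n$, $n\ge3$ & $2(\alpha_1+\dots+\alpha_{n-2})+\alpha_{n-1}+\alpha_n$ & $\f{so}_{2n-1}$ & $2\pi_1$\\
$F_4$ & $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ & $\f{so}_9$ & $\pi_4$\\
$G_2$ & $4\alpha_1+2\alpha_2$ & $\f{sl}_3$ & $2\pi_1$\\
$G_2$ & $\alpha_1+\alpha_2$ & $\f{gl}_2+[\f u,\f u]$ & $\pi_2-\pi_1$\\ \hline
\end{tabular}

\smallskip
\textbf{Table 1}
\end{center}

Suppose that $\f s$ is an ideal of the Levi factor of a standard parabolic subalgebra $\p$. Then $\p=\f s+\f r$ for a unique complementary ideal $\f r$, and we say that $\f h+\f r$ is \emph{induced} from $(\f s,\f h)$. The largest such $\p$ is the one whose black nodes are the neighbors of $\Sigma$. It gives an induced subalgebra $\q^\gamma$ which contains all the others. Let $X^\gamma=G^\C\cdot\q^\gamma$ be its orbit in the Grassmannian.

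An algebraic homogeneous space of $G^\C$ contains a real hypersurface orbit of $G$ exactly when it is spherical of rank one (see \cite{HW}, \cite{Br}). These spaces were classified by Akhiezer, by Huckleberry and Snow, and by Brion. We need the self-normalizing case. The weights $\gamma$ are the spherical roots, tabulated in \cite[Table 1]{Wa}.

\begin{theorem}[\cite{Ak}, \cite{HS}, \cite{Br}]\label{rankone}
\leavevmode
\begin{enumerate}
\item Let $\q\subset\g^\C$ be a subalgebra with $N(\q)=\q$, such that $G$ has a real hypersurface orbit in $G^\C\cdot\q$. Then $\q$ is conjugate to a subalgebra induced from a pair $(\f s,\f h')$. Here $(\f s,\f h)$ is a pair of Table 1 and $\f h'=\f h$, except in two series, of types $B_n$ and $C_n$, where $\f h'$ is a proper parabolic subalgebra of $\f h$.
\item One has $N(\q^\gamma)=\q^\gamma$. The variety $X^\gamma$ has a smooth, projective, rational equivariant completion $\overline X{}^\gamma=X^\gamma\cup F_\gamma$ in which $F_\gamma$ is a divisor. At the base point of $F_\gamma$, the group $P_\gamma$ acts on the normal line by the character $-\gamma$.
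\end{enumerate}
\end{theorem}

From now on $\gamma$ is non-zero on every simple ideal of $\g$. We draw three consequences of (2).

First, $G$ is transitive on the unit normal bundle $G/L_\gamma$ of $F_\gamma$. So the action on $\overline X{}^\gamma$ has cohomogeneity one, and the orbit space is a segment. We identify it with $[0,1]$, with $0$ corresponding to $F_\gamma$. The orbits $O_t$, $0<t<1$, are hypersurfaces isomorphic to $G/L_\gamma$. The orbit $O_1$ is not a hypersurface. Otherwise it would be one-sided, which is impossible because a smooth projective rational variety is simply connected.

Second, $\g^\C$ spans at every point the logarithmic tangent bundle of $(\overline X{}^\gamma,F_\gamma)$, because $F_\gamma$ is an orbit and $\gamma\ne0$. The kernels of the evaluation maps therefore form a vector bundle. At a point $\q\in X^\gamma$ the kernel is $\q$, and at the base point of $F_\gamma$ it is $\q_\gamma$. By Lemma \ref{std} the stabilizer of $\q_\gamma$ is $P_\gamma$. So the kernels identify $\overline X{}^\gamma$ homeomorphically with the closure of $X^\gamma$ in the Grassmannian, and $F_\gamma$ with $G\cdot\q_\gamma$.

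Third, a diagram automorphism of $\g$ which fixes $\gamma$ preserves the conjugacy class of $\f h$ in $\f s$, and hence it preserves $X^\gamma$. It induces a homeomorphism of finite order of $[0,1]$ fixing $0$, which must be the identity. So it preserves every $O_t$. We may therefore fix the parameter $t$ once for each isomorphism class of pairs $(\g,\gamma)$.

\begin{lemma}\label{nonstd}
Let $\q\in O_t$ with $0<t<1$. Then $(\g,\q)$ is a reduced CR algebra, $\q^2=\q$, and $\theta$ is $G$-conjugate to a multiple of $i\gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{parab}, $(\g,\q)$ is a CR algebra. Write $\theta=\mathcal B(Z,\cdot)$ with $Z\in\g$. The automorphisms $\exp(is\ad Z)$, $s\in\R$, preserve $\theta$, so the subalgebras $\q(s)=\exp(is\ad Z)\,\q$ lie in $\ker\theta$.

Since $i\ad Z$ is diagonalizable with real eigenvalues, $\q(s)$ has a limit $\q(\infty)$ as $s\to+\infty$, and $Z$ normalizes this limit. But $Z\notin\q(\infty)$, because $\theta(Z)\ne0$. So $\q(\infty)$ is not self-normalizing, and it must belong to $G\cdot\q_\gamma$. After conjugation by $G$ we may assume $\q(\infty)=\q_\gamma$. Then $\ker\theta=\q_\gamma+\bar\q_\gamma=\ker\gamma$, and this space contains no non-zero ideal.

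Define $\q(s)^2$ by \eqref{qk}, always with the same $\theta$. Its dimension is constant for finite $s$. It is the kernel of a linear map depending continuously on $\q(s)$, so its dimension cannot decrease in the limit. By Lemma \ref{std}, $\dim\q^2\le\dim\q_\gamma^2=\dim\q$.
\end{proof}

\subsection{Data and their CR manifolds}

\begin{definition}
A \emph{datum} is a triple $(\g,\lambda,t)$, where $\g\ne0$ is compact semisimple, $\lambda$ is a real weight which is non-zero on every simple ideal, and $0\le t<1$. If $t>0$, we require that $\lambda$ be proportional to a weight $\gamma$ given by Table 1; this $\gamma$ is then unique.

Two data are \emph{similar} if they differ by an isomorphism of Dynkin diagrams and a non-zero real factor in $\lambda$. A datum is \emph{integral} if $\lambda$ is integral and, in case $t>0$, $\gamma=\pm m\lambda$ for a positive integer $m$.
\end{definition}

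The CR algebra of a datum is $(\g,\q_\lambda)$ if $t=0$, and $(\g,\q)$ with $\q\in O_t\subset X^\gamma$ if $t>0$. We denote its germ by $\M(\g,\lambda,t)$.

An integral datum also defines a compact homogeneous CR manifold $M(\g,\lambda,t)\simeq G/L_\lambda$ with this germ. For $t=0$ it is $G/L_\lambda$ with the structure given by $\q_\lambda$. For $t>0$ it is the connected $m$-fold covering of $O_t$, which is unique by \eqref{fund}.

\begin{proposition}\label{compact}
\leavevmode
\begin{enumerate}
\item Every reduced CR algebra $(\g,\q)$ with $\g$ compact semisimple is isomorphic to the CR algebra of a datum, which is unique up to similarity.
\item The automorphisms of $\g$ preserving $G\cdot\q$ form the group $\Int(\g)\rtimes\Gamma_\lambda$, where $\Gamma_\lambda$ consists of the diagram automorphisms sending $\lambda$ to $\pm\lambda$.
\item The complex dimension of the Levi kernel of $\M(\g,\lambda,t)$ is the number of positive roots which are orthogonal to $\lambda$ and are not roots of $K_\lambda$.
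\end{enumerate}
\end{proposition}

\begin{proof}
If $N(\q)\ne\q$, Lemma \ref{stdconv} gives a datum with $t=0$. Let $N(\q)=\q$. By Lemma \ref{parab} and Theorem \ref{rankone}(1), $\q$ is contained in a conjugate $\q'$ of some $\q^\gamma$. This subalgebra is algebraic and not parabolic, so $\q'+\bar\q'\ne\g^\C$. Lemma \ref{red}(3) gives $\q=\q'$. As $\q$ contains no non-zero ideal, $\gamma$ is non-zero on every simple ideal. Since $G\cdot\q$ is a hypersurface, it is some $O_t$ with $0<t<1$.

Now let $\phi$ be an isomorphism which carries the orbit $G\cdot\q$ of a datum $(\g,\lambda,t)$ to that of a datum $(\g',\lambda',t')$. Up to an inner automorphism, $\phi$ is induced by an isomorphism of diagrams. For every $t$, the points of the closure of $G^\C\cdot\q$ which are not self-normalizing form the orbit $G\cdot\q_\lambda$. Hence $\q_{\phi\lambda}$ and $\q_{\lambda'}$ are conjugate. Their normalizers are conjugate standard parabolic subalgebras, so they are equal, and the conjugating element lies in $P_{\lambda'}$. Thus $\q_{\phi\lambda}=\q_{\lambda'}$ and $\phi\lambda\in\R\lambda'$. By our choice of the parameter, $t=t'$. Conversely, an isomorphism of diagrams with $\phi\lambda\in\R\lambda'$ carries $\q_\lambda$ to $\q_{\lambda'}$ and $O_t$ to $O_t$. This proves (1) and (2).

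For (3), write $\theta=\mathcal B(Z,\cdot)$. The kernel of the form $\mathcal B(Z,[X,Y])$ on $\fd$ is $C_\g(Z)\cap\fd$. By Lemma \ref{nonstd}, neither its dimension nor that of $\fl$ depends on $t$. For $t=0$ the formula is immediate.
\end{proof}

\section{Non-compact transitive Lie algebras}

\subsection{The structure of cocompact CR algebras}

We use the following form of Vinberg's fixed point theorem \cite{Vi}.

\begin{lemma}\label{fix}
Let $(\fa,\q)$ be cocompact, and let $\f s\subset\fa$ be a solvable subalgebra such that $\ad X$ has real eigenvalues for all $X\in\f s$. Then $\f s$ fixes a point of $\Int(\fa)\cdot\q$.
\end{lemma}

\begin{proof}
Let $\f s=\f s'+\R X$, with $\f s'$ an ideal of codimension one. By induction, the fixed set of $\f s'$ in the orbit is non-empty. It is compact and $X$-invariant. In Pl\"ucker coordinates a trajectory of $X$ has the form $\sum e^{as}P_a(s)$, with $a$ real and $P_a$ polynomial. So it converges in projective space as $s\to+\infty$, and the limit is fixed by $X$.
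\end{proof}

\begin{theorem}\label{dichotomy}
Let $(\fa,\q)$ be reduced and cocompact. Then one of the following holds:
\begin{itemize}
\item[a)] $\fa$ is compact, with center of dimension at most one;
\item[b)] $\fa$ is non-compact and simple, $\q$ is parabolic, and $\fl\supset\f v+\f n$ for an Iwasawa decomposition $\fa=\f k+\f v+\f n$.
\end{itemize}
In both cases $\fa$ has a transitive compact semisimple subalgebra.
\end{theorem}

\begin{proof}
Let $\f j$ be the largest nilpotent ideal of $\fa$. By Lemma \ref{fix} it fixes a point of the orbit of $\q$, and being an ideal it fixes every point. So $\f j$ normalizes $\fd$, and $[\f j,\fd]\subset\f j\cap\fd$. Since $\fd$ generates $\fa$, the space $\f j\cap\fd$ is an ideal. It is zero by Lemma \ref{red}(1). Hence $\dim\f j\le1$ and $[\f j,\fd]=0$, so $\f j$ is central. The radical $\f r$ satisfies $[\fa,\f r]\subset\f j$, so it is nilpotent and equals $\f j$. Thus $\fa$ is reductive. If all its simple ideals are compact, a) holds.

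Otherwise let $\fa_1=\f k+\f v+\f n$ be an Iwasawa decomposition of a non-compact simple ideal, and let $\f m=C_{\f k}(\f v)$. By Lemma \ref{fix} we can choose it so that $\f v+\f n$ normalizes $\q$. Using a non-degenerate invariant form on $\fa$, write $\fd=Z^\perp$. The line $\R Z$ is invariant under $\f v+\f n$. By Lemma \ref{red}(1), $Z$ has a non-zero component in each simple ideal, and in the center if that is non-zero.

The component $Z_1\in\fa_1$ is a $\f v$-eigenvector killed by $\f n$, and it generates the $\fa_1$-module $\fa_1$. So its weight is the highest restricted root, which is not zero. The other components of $Z$ have $\f v$-weight zero. As $Z$ is an eigenvector, there are no other components, and $\fa=\fa_1$.

It follows that $\f m+\f v+\f n\subset Z^\perp=\fd$. Lemma \ref{red}(2) gives $\f v+\f n\subset\fl$. Decompose $N(\q)$ into $\f v$-weight spaces. Those of non-zero weight lie in $[\f v,N(\q)]\subset\q$, and that of weight zero lies in $\q^0$. Hence $N(\q)=\q$, and $\q$ is algebraic.

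Put $\q_{\f m}=\q\cap\f m^\C$. The part of weight zero of $\q+\bar\q$ is $(\f m+\f v)^\C$, so $\q_{\f m}+\bar\q_{\f m}=\f m^\C$. By Lemma \ref{parab}, $\q_{\f m}$ contains a Borel subalgebra $\f b_{\f m}$ of $\f m^\C$. Then $\q$ contains the Borel subalgebra
\begin{equation}\label{borel}
\f b_{\f m}+\f v^\C+\f n^\C
\end{equation}
of $\fa^\C$, and b) holds.

The last claim follows from Lemma \ref{stdconv}(1), applied to $\fa$ in case a) and to the transitive subalgebra $\f k$ in case b).
\end{proof}

\subsection{The four exceptional series}

In each row of Table 2, $Y\subset\mathbb P(V)$ is the orbit of highest weight lines in a minuscule $\fa^\C$-module $V$. A maximal compact subalgebra of $\fa$ is $\g+\R$, and under it $V$ splits as $V_+\oplus V_-$. In row IV, $S_\pm$ are the half-spin modules. In row I with $p=1$, the terms $\f{su}_p$ and $\pi_1$ are omitted. These decompositions also occur in Pasquier's work on horospherical varieties \cite{Pa}.

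\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $\fa$ & $Y$ & $V_+\oplus V_-$ & $\g$ & $\lambda$\\ \hline
I & $\f{su}_{p,q}$, $1\le p\le q$, $q\ge2$ & $\C P^{p+q-1}$ & $\C^p\oplus\C^q$ & $\f{su}_p+\f{su}_q$ & $\pi_1-\pi_1'$\\
II & $\f{su}_{1,n}$, $2\le j\le\frac{n+1}2$ & $Gr_j(\C^{n+1})$ & $\Lambda^{j-1}\C^n\oplus\Lambda^j\C^n$ & $\f{su}_n$ & $\pi_{j-1}-\pi_j$\\
III & $\f{so}^*_{2n}$, $n\ge4$ & quadric & $\C^n\oplus(\C^n)^*$ & $\f{su}_n$ & $\pi_1-\pi_{n-1}$\\
IV & $\f{so}_{2,2n}$, $n\ge4$ & spinor variety & $S_+\oplus S_-$ & $\f{so}_{2n}$ & $\pi_{n-1}-\pi_n$\\ \hline
\end{tabular}

\smallskip
\textbf{Table 2}
\end{center}

Recall that a real form has exactly one closed orbit in a complex flag manifold \cite{Wo}.

\begin{lemma}\label{examples}
In each row of Table 2, the closed orbit of $\Int(\fa)$ in $Y$ is a hypersurface, CR equivalent to $M(\g,\lambda,0)$. It is Levi non-degenerate only in row I, where it is a hyperquadric.
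\end{lemma}

\begin{proof}
The non-compact part of the Cartan decomposition of $\fa$ acts on $V$ by self-adjoint operators which exchange $V_+$ and $V_-$. So $\fa$ preserves the Hermitian form $h(w_++w_-)=|w_+|^2-|w_-|^2$.

Let $v_\pm\in V_\pm$ be unit highest weight vectors for $\g$. Their weights for $\g$ involve different nodes and have difference $\lambda$. Hence the stabilizer of $[v_++v_-]$ in $G^\C$ is the kernel of $\lambda$ in $P_\lambda$. The orbit of this point has dimension $\dim F_\lambda+1$. In the four rows this number is
$$p+q-1,\qquad j(n+1-j),\qquad 2n-2,\qquad n(n+1)/2,$$
and it equals $\dim Y$.

For $\fa^\C$, the vectors $v_\pm$ are extremal weight vectors whose weights differ by a root. So the projective line $\ell$ which they span lies in $Y$. Since $\ell$ is $P_\lambda$-invariant, the compact set $G\cdot\ell$ is $G^\C$-invariant. It contains an open dense orbit, so it equals $Y$.

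The null points of $h$ on $\ell$ form a circle on which $K_\lambda$ is transitive. Therefore $Y\cap\{h=0\}=G\cdot[v_++v_-]=M(\g,\lambda,0)$. This set is $\Int(\fa)$-invariant, so it is the closed orbit.

In rows II--IV, the sum of the simple roots along the path joining the two black nodes is a root orthogonal to $\lambda$. By Proposition \ref{compact}(3), the Levi form is degenerate.
\end{proof}

\begin{proposition}\label{list}
In case b) of Theorem \ref{dichotomy}, the germ of $(\fa,\q)$ is that of a manifold of Table 2, and $\fa$ acts as a subalgebra of the Lie algebra in the same row.
\end{proposition}

\begin{proof}
Choose a Cartan subalgebra of $\f m$ inside $\f b_{\f m}$ and add $\f v$ to it. We get a maximally split Cartan subalgebra of $\fa$, and \eqref{borel} gives the simple roots of the Satake diagram. Let $\sigma$ be the conjugation on roots; a root is \emph{real} if $\sigma$ fixes it. Let $\Phi$ be the set of roots of the nilradical $\q^\perp$ of $\q$. Since $\q^\perp\cap\bar\q^\perp=\C Z$, we have
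\begin{equation}\label{one}
\Phi\cap\sigma\Phi=\{\mu\},
\end{equation}
where $\mu$ is a real root which restricts to the highest restricted root. The existence of a real root implies that $\fa^\C$ is simple.

Choose a simple root in $\Phi$ which occurs in $\mu$. The corresponding maximal parabolic subalgebra contains $\q$ and lies in $Z^\perp$, so it equals $\q$. Thus $\Phi=\{\alpha:(\alpha,\omega)>0\}$ for a fundamental weight $\omega$.

Let $\alpha\ne\pm\mu$ be a real root. By \eqref{one}, $\alpha\perp\omega$. The reflection $s_\alpha\mu$ is then a real root in $\Phi$, so it equals $\mu$. Hence
\begin{equation}\label{real}
\text{every real root other than $\pm\mu$ is orthogonal to $\omega$ and to $\mu$.}
\end{equation}
A restricted root comes from a real root exactly when its multiplicity is odd, since $\sigma$ pairs the other roots with the same restriction. So the conjugates of $\mu$ under the restricted Weyl group are pairwise proportional or orthogonal. The restricted root system is therefore of type $C_r$ or $BC_r$, $r\ge1$, and only the longest roots have odd multiplicity. By the table of real forms \cite[Ch.~X, Table VI]{He}, one of the following cases occurs.

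\emph{Case 1: $\fa=\f{su}_{p,q}$, $p\le q$.} Here $q\geq2$, since $\fd$ is not a subalgebra. If $p=1$, every $\omega$ gives row I or II. If $p\ge2$, the root $\varepsilon_2-\varepsilon_{p+q-1}$ is real. By \eqref{real}, $\omega$ belongs to an end node, and we get row I.

\emph{Case 2: $\fa=\f{sp}_{p,q}$.} The conjugation exchanges $2\varepsilon_1$ and $2\varepsilon_2$, so they are not both in $\Phi$. Hence $\omega=\pi_1$, and $\fa\subset\f{su}_{2p,2q}$ acts on the projective space of row I.

\emph{Case 3: $\fa=\f{so}_{1,2n}$ or $\f{so}_{2,2n}$ with $n\ge3$, or $\fa=\f f_{4(-20)}$.} Let $l$ be the rank of $\fa^\C$. The conjugation exchanges $\varepsilon_1+\varepsilon_l$ and $\varepsilon_1-\varepsilon_l$, so they are not both in $\Phi$. This excludes all fundamental weights of $F_4$. In the orthogonal cases it leaves only the spin and half-spin weights. The algebras $\f{so}_{1,2n}\subset\f{so}_{2,2n}$ then act on the same spinor variety. We get row IV for $n\ge4$. For $n=3$ we get row III, because $\f{so}_{2,6}\simeq\f{so}^*_8$.

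\emph{Case 4: $\fa=\f{so}^*_{2n}$ with $n\ge5$, or $\fa=\f e_{6(-14)}$ or $\f e_{7(-25)}$.} Here $\mu$ is the highest root. We have $\omega\ne\mu$, since otherwise $\sigma\Phi=\Phi$, contrary to \eqref{one}. For $\f{so}^*_{2n}$, the real root $\varepsilon_3+\varepsilon_4$ involves $\alpha_3,\dots,\alpha_n$, and $\pi_2=\mu$. So \eqref{real} gives $\omega=\pi_1$, which is row III. For the two exceptional algebras, the highest root of the subsystem $\mu^\perp$, of type $A_5$ or $D_6$, is real. So \eqref{real} forces $\omega=\mu$, and these algebras do not occur.

In all remaining cases $\fa$ acts on a variety $Y$ of Table 2 and preserves the compact hypersurface of Lemma \ref{examples}. The orbit of $\q$ is a compact hypersurface, and it is the only closed orbit of $\fa$. So the two hypersurfaces coincide.
\end{proof}

\section{The Lie algebra of infinitesimal automorphisms}

\subsection{Maximal data}

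We quote Onishchik's theorem in terms of weights; compare \cite[Theorem 4.1]{AS2}.

\begin{theorem}[\cite{On}]\label{oni}
Let $\g\subsetneq\g'$ be compact semisimple Lie algebras acting effectively, transitively and holomorphically on a flag manifold. Then $\g'$ is obtained from $\g$ by enlarging some of its simple ideals. On the corresponding irreducible factors of the flag manifold, the enlargements are among
$$(C_n,\pi_1)\subset(A_{2n-1},\pi_1),\ n\ge2;\qquad (B_n,\pi_n)\subset(D_{n+1},\pi_{n+1}),\ n\ge3;$$
$$(G_2,\pi_1)\subset(B_3,\pi_1),$$
where the weight marks the only black node. Each of these inclusions exists.
\end{theorem}

\begin{definition}
A datum is \emph{maximal} if $\g$ has no simple ideal of type $C_n$ ($n\ge2$), $B_n$ ($n\ge3$) or $G_2$ on which $\lambda$ is a multiple of $\pi_1$, $\pi_n$ or $\pi_1$, respectively.
\end{definition}

\begin{lemma}\label{maximal}
\leavevmode
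\begin{enumerate}
\item Every datum defines the same germ as a maximal datum with the same non-zero coefficients $p_i$. Every integral datum defines the same manifold as a maximal integral datum.
\item If $(\g,\lambda,t)$ is maximal, then $\g$ is a maximal compact semisimple subalgebra of $\hol(\M(\g,\lambda,t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two remarks on Table 1. If $\Sigma$ meets a component of the Dynkin diagram without containing it, then $\gamma=\sum p_i\pi_i$ has coefficients of both signs on this component. So if $\gamma$ is a multiple of a fundamental weight on a simple ideal of rank at least two, then $\g$ is simple and $\gamma$ is in the last column. In particular, the only non-maximal pairs $(\g,\gamma)$ are $(G_2,2\pi_1)$ and $(B_3,2\pi_3)$.

For these two pairs, $X^\gamma$ is the complement of a smooth quadric in $\C P^6$ and in $\C P^7$, respectively. These are also the varieties of $(B_3,2\pi_1)$ and $(D_4,2\pi_1)$. Both the smaller and the larger compact group act with cohomogeneity one, so they have the same hypersurface orbits. This proves (1) for $t>0$.

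For $t=0$, enlarge each offending ideal as in Theorem \ref{oni}. The flag manifold does not change. On each affected factor, the two fundamental weights define the same generator of the Picard group. So the weight $\lambda'$ with the same coefficients as $\lambda$ restricts to $\lambda$ on $\p_\lambda$. Hence it gives the same germ and, if it is integral, the same circle bundle. This completes (1).

For (2), suppose that $\g\subsetneq\g'\subset\hol$, with $\g'$ compact semisimple. The CR algebra $(\g',\q')$ is reduced, so it has a datum $(\g',\lambda',t')$. Moreover $\g$ is transitive in it and $\q=\q'\cap\g^\C$. The orbit $G\cdot\q'$ is open and compact in $G'\cdot\q'$, so the two coincide. The latter maps equivariantly onto $F_{\lambda'}$. Hence $G$ is transitive on $F_{\lambda'}$, and Theorem \ref{oni} applies.

Let $t'=0$. The subalgebra $N(\q')\cap\g^\C$ normalizes $\q$, and it is larger than $\q$ because $\g$ is transitive. Hence $t=0$ and this subalgebra is $\p_\lambda$. So $F_{\lambda'}=F_\lambda$, and Theorem \ref{oni} shows that $(\g,\lambda,0)$ is not maximal.

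Let $t'>0$. By Theorem \ref{oni} and the first remark, $(\g',\gamma')$ is $(B_3,2\pi_1)$ or $(D_4,2\pi_1)$. Then $\g$ is $\g_2$ acting on $\C^7$, or $\f{spin}_7$ acting on $\C^8$ by the spin representation. By the second remark, the datum of $(\g,\q)$ is again not maximal.
\end{proof}

\subsection{Automorphisms and equivalences of germs}

\begin{theorem}\label{germs}
\leavevmode
\begin{enumerate}
\item Two maximal data define CR equivalent germs if and only if they are similar.
\item Let $(\g,\lambda,t)$ be maximal and $\M=\M(\g,\lambda,t)$. If $t=0$ and the datum is similar to one of Table 2, then $\hol(\M)$ is the Lie algebra $\fa$ of that row. Otherwise $\hol(\M)=\g\oplus\R$ for $t=0$, and $\hol(\M)=\g$ for $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\fa,\q_\fa)$ be the reduced CR algebra of $\fa=\hol(\M)$. Since $\g$ is transitive, $G\cdot\q_\fa$ is open and compact in the connected orbit $\Int(\fa)\cdot\q_\fa$. So the two orbits coincide, and $(\fa,\q_\fa)$ is cocompact. By Theorem \ref{dichotomy}, $\fa$ is reductive. Its maximal compact semisimple subalgebras are conjugate, and $\g$ is one of them by Lemma \ref{maximal}.

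(1) An equivalence with the germ of a second maximal datum makes $\g'$ a maximal compact semisimple subalgebra of $\fa$. So $\g'=a\g$ with $a\in\Int(\fa)$. As the two orbits above coincide, we can write $a=hg$, where $g\in G$ and $h$ fixes $\q_\fa$. Then $h$ maps $(\g,\q_\fa\cap\g^\C)$ isomorphically onto $(\g',\q_\fa\cap\g'^{\,\C})$. By Proposition \ref{compact}, the data are similar. The converse is clear.

(2) If $\fa$ is non-compact, Proposition \ref{list} and (1) show that the datum is similar to one of Table 2 and that $\fa$ is the algebra of that row. Conversely, for those data $\fa$ is non-compact, by Lemma \ref{examples}.

If $\fa$ is compact, it is $\g$ or $\g\oplus\R$. In the second case $N(\q_\fa)\ne\q_\fa$. Intersecting with $\g^\C$ gives $N(\q)\ne\q$, so $t=0$. Conversely, let $t=0$. As in \cite[Theorem 5.1]{AS2}, the CR algebra
$$\big(\g\oplus\R,\ \{(X,i\lambda(X)):X\in\p_\lambda\}\big)$$
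gives an effective action of $\g\oplus\R$ on $\M$.
\end{proof}

\section{Equivalences and automorphisms of compact homogeneous CR manifolds}

\subsection{The holomorphically non-degenerate case}

\begin{theorem}\label{global}
Every compact homogeneous holomorphically non-degenerate CR manifold is CR equivalent to $M(\g,\lambda,t)$ for a maximal integral datum. The datum is unique up to isomorphisms of Dynkin diagrams and the sign of $\lambda$, and every such datum occurs.

The fundamental group of $M(\g,\lambda,t)$ is cyclic of order $\gcd(p_i)$. The manifold is Levi non-degenerate if every root orthogonal to $\lambda$ is a combination of white simple roots. Otherwise it is $2$-non-degenerate.
\end{theorem}

\begin{proof}
The CR algebra of an effective transitive action on such a manifold $M$ is reduced and cocompact. By Theorem \ref{dichotomy} it has a transitive compact semisimple subalgebra $\g$. Then $G$ acts on $M$ with an open compact orbit, so $M=G/L$. Let $(\g,\lambda,t)$ be the datum of the CR algebra $(\g,\q)$. The group $L$ is contained in $N_G(\q)$.

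Let $t=0$ and $\q=\q_\lambda$. Then $L$ is a closed subgroup of $K_\lambda$ with Lie algebra $\f k_\lambda\cap\ker\lambda$. It contains the commutator subgroup, and $K_\lambda/L$ is a circle. So $L$ is the kernel of a character proportional to $\lambda$. After rescaling, $\lambda$ is integral and $L=L_\lambda$.

Let $t>0$. Then $M\to G\cdot\q=O_t$ is a CR covering. By \eqref{fund}, its degree $m$ divides all coefficients of $\gamma$ in the basis $\pi_i$. Hence $M=M(\g,\gamma/m,t)$.

By Lemma \ref{maximal}(1) we can make the datum maximal. Theorem \ref{germs}(1) then determines it up to similarity, and by \eqref{fund} the fundamental group determines the scale of $\lambda$ up to sign. The remaining claims follow from Lemmas \ref{std} and \ref{nonstd} and Proposition \ref{compact}(3).
\end{proof}

\begin{remark}
For simply connected Levi non-degenerate manifolds, this amends two statements in the arXiv version of \cite{AS2}. In Table 2 and Theorem 4.5 there, the presentation $G_2/SU_2=SO_7/SO_5$ of the sphere bundle of $S^6$ has to be added. In Theorem 6.3 there, the tuples $(p_i)$ have to be taken up to sign and diagram automorphisms. Moreover, the conditions $p_i\ne0$ give holomorphic non-degeneracy but not Levi non-degeneracy, as $(\f{su}_3,\pi_1-\pi_2,0)$ shows.
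\end{remark}

\subsection{The full group of automorphisms}

\begin{theorem}\label{aut}
Let $M=M(\g,\lambda,t)$, where the datum is maximal and integral.
\begin{itemize}
\item[a)] If $M$ is a manifold of Table 2, the identity component of $\Aut(M)$ is the non-compact simple group $\Int(\fa)$, and the group of components is $\Gamma_\lambda$.
\item[b)] In all other cases $\Aut(M)$ is compact, and there is an exact sequence
$$1\to C\to\Aut(M)\to\Int(\g)\rtimes\Gamma_\lambda\to1 .$$
Here $C$ is a circle if $t=0$, and $C=\Z_m$ if $t>0$ and $\gamma=\pm m\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $M=G/L$, and let $N$ be the normalizer of $\g$ in $\Aut(M)$. We first show that the sequence in b) is always exact with $N$ in the middle.

An element of $N$ induces an automorphism of $\g$ preserving $G\cdot\q$. By Proposition \ref{compact}(2), this automorphism lies in $\Int(\g)\rtimes\Gamma_\lambda$. Conversely, an element of that group fixes $\q$ after composition with an inner automorphism. It then acts on $N_G(\q)/L^0$, which is a circle or a finite cyclic group. So it preserves the finite subgroup $L/L^0$, and it induces a CR automorphism of $G/L$.

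The kernel $C$ consists of the $G$-equivariant CR automorphisms. These are the right translations by $N_G(\q)/L$. This group is $K_\lambda/L_\lambda$ if $t=0$, and is cyclic of order $m$ if $t>0$. In particular, $N$ is compact.

a) By Lemma \ref{examples} and Theorem \ref{germs}(2), the Lie algebra of $\Aut(M)$ is $\fa$. A point of $M\subset Y$ is determined by its parabolic subalgebra in $\fa^\C$. So $\Aut(M)$ acts faithfully on $\fa$, and its identity component is $\Int(\fa)$. By the conjugacy of maximal compact semisimple subalgebras, $\Aut(M)=\Int(\fa)\cdot N$. The group $N^0$ has Lie algebra $\g+\R$, so it is a maximal compact subgroup of $\Int(\fa)$. Hence $N\cap\Int(\fa)=N^0$, and the group of components is $N/N^0=\Gamma_\lambda$.

b) It suffices to show that the Lie algebra of $\Aut(M)$ is $\g$ or $\g\oplus\R$, for then $\Aut(M)=N$. By Theorem \ref{germs}(2), this is clear unless $M$ is a proper quotient of a manifold $\widetilde M$ of Table 2. In that case the Lie algebra is the subalgebra of $\fa$ fixed by the deck transformations. It is not $\fa$, because $\Aut(\widetilde M)$ acts faithfully on $\fa$. It contains the maximal compact subalgebra $\g+\R$, which is a maximal subalgebra of the simple Lie algebra $\fa$. So it equals $\g+\R$.
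\end{proof}

Together with Lemma \ref{examples} and Theorem \ref{global}, this answers the question of \cite{AS2}.

\begin{corollary}
A compact homogeneous Levi non-degenerate CR manifold has a non-compact group of automorphisms if and only if it is CR equivalent to a hyperquadric
$$\{[z:w]\in\mathbb P(\C^p\oplus\C^q):\ |z|=|w|\}.$$
\end{corollary}

\subsection{The general case}

For a real weight $\lambda=\sum p_i\pi_i$, let $\rho(\lambda)$ be the dimension over $\mathbb Q$ of the span of the $p_i$. It does not change when $\lambda$ is rescaled, and it equals $1$ for data with $t>0$.

\begin{theorem}\label{local}
A compact homogeneous CR manifold which is not Levi flat is locally CR equivalent to
$$\C^r\times\M(\g,\lambda,t),$$
where $r\ge0$, the datum is maximal and $\rho(\lambda)\le2r+1$. The integer $r$ and the similarity class of the datum form a complete local invariant. Every product satisfying these conditions occurs.
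\end{theorem}

\begin{proof}
Let $(\fa,\q)$ be the CR algebra of a transitive action on such a manifold $M$. Put $r=\dim\q^\infty/\q$ and $\fl^\infty=\q^\infty\cap\fa$, so that $\dim\fl^\infty/\fl=2r$. Let $\f i$ be the largest ideal of $\fa$ contained in $\fl^\infty$. The CR algebra $(\fa/\f i,\q^\infty/\f i^\C)$ is reduced. It is cocompact, because the isotropy group of $M$ preserves $\q^\infty$.

By Theorem \ref{dichotomy} it has a transitive compact semisimple subalgebra $\g$. By Proposition \ref{compact}, its germ is some $\M(\g,\lambda,t)$. Now \eqref{product} gives the product decomposition.

To bound $\rho(\lambda)$ we may assume $t=0$. By Levi's theorem $\g$ lifts to a subalgebra of $\fa$, so $G$ acts on $M$. Choose $\ft$ and the simple roots so that $\g^\C\cap\q^\infty=\q_\lambda$. Then $\ft\cap\fl^\infty=\ft\cap\ker\lambda$. So $\lambda$ vanishes on $\ft\cap\fl$, which has codimension at most $2r+1$ in $\ft$. This subspace is the Lie algebra of a closed subgroup of the maximal torus. Hence $\lambda$ is a real combination of at most $2r+1$ integral weights, and $\rho(\lambda)\le2r+1$.

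By Lemma \ref{maximal}(1) we can make the datum maximal without changing $\rho(\lambda)$. Uniqueness follows from \S\ref{cralg} and Theorem \ref{germs}(1).

It remains to realize each product. If $t>0$, take the product of $O_t$ with a compact complex torus of dimension $r$. Let $t=0$ and $\rho=\rho(\lambda)$. Write $\lambda$ as a real combination of $\rho$ linearly independent characters of $K_\lambda$, and let $L$ be the intersection of their kernels. Put $e=2r+1-\rho$ and $M=G/L\times T^e$. The space
$$W=\big((\f k_\lambda\cap\ker\lambda)/\fl\big)\oplus\R^e$$
has dimension $2r$; choose a complex structure on it. There is a natural homomorphism of $\q_\lambda\oplus\C^e$ onto the abelian Lie algebra $W^\C$. Let $\q$ be the preimage of $W^{01}$. It is an $L$-invariant subalgebra with
$$\q\cap\bar\q=\fl^\C,\qquad \q+\bar\q=\ker\lambda\oplus\C^e .$$
So it defines a $(G\times T^e)$-invariant CR structure of codimension one on $M$. By \eqref{product}, applied to $\q'=\q_\lambda\oplus\C^e$, its germ is $\C^r\times\M(\g,\lambda,0)$.
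\end{proof}

\end{document}
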